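\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\med}{med}

\title{Tarski's problem for transexponential functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every computable function $f$, we build an o-minimal expansion of the real field by a transexponential function dominating $f$ whose theory is Turing equivalent to that of the real exponential field. It is therefore decidable if Schanuel's conjecture holds. We obtain the same equivalence for a smooth solution of $E(x+1)=\exp E(x)$ and for a full Ackermann hierarchy above it. For Kneser's analytic solution, we reduce the decision problem to the one for $E$ and $\exp$ restricted to $[0,1]$. The decision procedure uses neither quantifier elimination nor model completeness for the transexponential structure.
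\end{abstract}

\maketitle

\section{Introduction}

Tarski asked whether his decision procedure for the real field extends to $\RR_{\exp}$. Wilkie proved that $\RR_{\exp}$ is o-minimal \cite{Wi96}, and Macintyre and Wilkie proved that it is decidable if Schanuel's conjecture holds \cite{MW}. By a theorem of Miller \cite{Mi94}, $\exp$ is definable without parameters in every o-minimal expansion of the real field that is not polynomially bounded. So no such structure can be easier to decide than $\RR_{\exp}$.

Van den Dries and Miller \cite{DM} asked whether an o-minimal structure can define a \emph{transexponential} function, one that eventually exceeds each iterate of $\exp$. Marker and Miller \cite{MM} proposed a solution of
$$E(x+1)=\exp E(x)$$
as a candidate, for instance Kneser's analytic solution \cite{Kn}. Padgett \cite{Pa} studied the germs of terms in $E$ as one half of a strategy whose other half is quantifier elimination. Recently Chernikov, Kaplan, and Padgett \cite{CKP} proved that every analytic solution with positive derivative generates an o-minimal structure. Their argument is a finiteness proof and does not provide an algorithm.

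This brings Tarski's question to the new structures. The main result of the paper is that passing beyond exponential growth, even far beyond it, need not make the decision problem any harder.

\begin{theorem}\label{main}
Let $f:\NN\to\NN$ be computable. There is a smooth transexponential function $F$ on a half-line, with $F(n)>f(n)$ for all large $n$, such that $(\RR,+,\cdot,F)$ is o-minimal and its theory is Turing equivalent to $\Th(\RR_{\exp})$. In particular, this structure is decidable if Schanuel's conjecture holds.
\end{theorem}

The theorem is optimal in two respects. The Turing degree cannot be lowered, by Miller's theorem. The growth cannot be raised, since a function definable without parameters in a decidable structure has a computable bound on $\NN$.

We also treat the functional equation itself and its higher analogues.

\begin{theorem}\label{hierarchy}
Let $E_0=\exp$. There are smooth increasing functions $E_1,E_2,\dots$ on $[1,\infty)$ satisfying $E_j(x+1)=E_{j-1}(E_j(x))$ such that $(\RR,+,\cdot,E_1)$ and $(\RR,+,\cdot,E_1,E_2,\dots)$ are o-minimal and have theories Turing equivalent to $\Th(\RR_{\exp})$.
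\end{theorem}

\begin{theorem}\label{kneser}
Let $E$ be analytic near $[0,\infty)$ with $E'>0$, $E(0)=1$, and $E(x+1)=\exp E(x)$, for example Kneser's solution. Then the theories of
$$(\RR,+,\cdot,E|_{[0,\infty)})\qquad\text{and}\qquad(\RR,+,\cdot,\exp|_{[0,1]},E|_{[0,1]})$$
are Turing equivalent.
\end{theorem}

The functions in Theorems \ref{main} and \ref{hierarchy} are chosen generically, and we do not claim that they are analytic. We do not determine whether the restricted structure in Theorem \ref{kneser} is decidable, nor whether quantifier elimination holds in the language of \cite{Pa}. Instead we use the following two-part strategy.
\begin{enumerate}
\item Find true axioms, enumerable from a base theory, in whose models any widely separated infinite elements can be moved independently by derivations obeying the chain rule.
\item Convert each sentence into the sign of a minimax value depending on widely separated parameters. By Part (1), the axioms prove that the sign has stabilized from some point on. Search for such a proof, and then compute the sign numerically.
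\end{enumerate}

\subsection{Outline}
Section 2 contains effective estimates for towers of Abel functions and builds a function slower than a whole tower. Section 3 carries out Part (1); its main result is Theorem \ref{independence}. In Section 4 we deduce o-minimality, which Part (2) requires and which \cite{CKP} does not supply for our non-analytic functions. Section 5 carries out Part (2). In Section 6 we build a generic tower and prove the three theorems above.

\subsection{Background on decidability}
Ressayre \cite{Re} axiomatized $\Th(\RR_{\exp})$ over the theory of restricted exponentiation, and Theorem \ref{kneser} is an analogue one level higher. Berarducci and Gallinaro \cite{BG} gave a new proof of the Macintyre--Wilkie theorem. Jones and Servi \cite{JS} and D.~Miller \cite{DMi} obtained unconditionally decidable structures from computable generic functions. Those structures are polynomially bounded, and all of these proofs go through model completeness.

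\subsubsection{Earlier ideas used in the proof}
The logarithmic derivatives in Lemma \ref{logs} come from Boshernitzan \cite{Bo} and are central to \cite{Pa}. Recovering iterated logarithms from derivatives of an Abel function, and treating nearby points by Hermite interpolation, are key steps in \cite{CKP}. Our genericity condition is modeled on Le Gal's \cite{LG}. Differentiating a relation among differential forms, as in Theorem \ref{independence}, is a device of Ax \cite{Ax}. Section 4 is a version of Khovanskii's Rolle argument \cite{Kh}. Approximation with several separated scales appears in \cite{Wi99} and \cite{GV}.

\section{Basic properties of Abel functions}

Smooth means $C^\infty$. We write $\log_n$ and $\exp_n$ for $n$-fold iterates.

\begin{defn}
A \emph{tower} is a finite or infinite sequence $L_0=\log,L_1,L_2,\dots$ of unbounded smooth functions on $[1,\infty)$ such that $L_j'>0$, $L_j(x)<x$, and, for $j\ge1$,
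$$L_j(x)=L_j(L_{j-1}(x))+1\qquad\text{whenever }L_{j-1}(x)\ge1.$$
We write $E_j$ for the inverse of $L_j$. Its domain contains $[1,\infty)$.
\end{defn}

\begin{rmk}\label{effective}
A tower is \emph{computable} in an oracle if the oracle computes uniform approximations to each $L_j^{(d)}$ on each compact interval, uniformly in $j$ and $d$. Every estimate in this section is for large $x$. The proofs show that all constants, thresholds, and rates of convergence can be computed from such approximations, uniformly in the indices.
\end{rmk}

For a smooth function $H$ with $H'>0$ near $+\infty$, put
$$p_d[H](x)=\frac{x^{d-1}H^{(d)}(x)}{H'(x)},\qquad \kappa[H](x)=\frac{xH'(x)}{H(x)}.$$

\begin{defn}
$H$ is \emph{tame} if each $p_d[H]$ is bounded near $+\infty$. An unbounded $H$ is \emph{moderate} if it is tame and $\kappa[H]$ is bounded near $+\infty$, and \emph{slow} if $H\circ\exp_n$ is tame for every $n\ge0$.
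\end{defn}

If $H$ is tame, then integrating $p_2[H]/x$ gives $|\log H'(x)|=O(\log x)$, so $H$ has polynomial growth. Hence a slow function is eventually below each $\log_n$. Fa\`a di Bruno's formula reads
\begin{equation}\label{faa}
p_d[H_1\circ H_2]=p_d[H_2]+\sum_{i=2}^d(p_i[H_1]\circ H_2)\,\kappa[H_2]^{i-1}B_{d,i}(p_1[H_2],p_2[H_2],\dots),
\end{equation}
where the $B_{d,i}$ are the partial Bell polynomials. So if $H_2$ is moderate, then $H_1\circ H_2$ is tame when $H_1$ is tame, and moderate when $H_1$ is moderate. Adding a constant preserves both properties.

\begin{lemma}\label{tower estimates}
In any tower the following hold.
\begin{enumerate}
\item $xL_j'(x)$ is bounded, $\kappa[L_j]\to0$, and $L_j$ is moderate.
\item $L_j\circ E_i$ is moderate for $j\ge i$.
\item If $H$ is tame and unbounded, $j\ge1$, and $c\in\ZZ$, then $H\circ(L_j+c)$ is slow. In particular, $L_j$ is slow for $j\ge1$, and $L_j\circ E_i$ is slow for $j>i$.
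\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear for $j=0$. Let $j\ge1$, $y=L_{j-1}(x)$, and $\kappa=\kappa[L_{j-1}](x)$. Put $m_d=\max_{i\le d}|p_i[L_j]|$. The Abel equation, \eqref{faa}, and the induction hypothesis give
$$xL_j'(x)=\kappa\cdot yL_j'(y),\qquad m_d(x)\le C+C\kappa\, m_d(y)$$
for some $C\ge1$. Choose $a$ so that these relations hold, with $y\ge1$ and $C\kappa\le1/2$, for $x\ge a$. Iterating $L_{j-1}$ takes any $x\ge a$ into $[1,a]$. Hence $xL_j'(x)$ is bounded by its maximum on $[1,a]$, and $m_d$ is bounded by the larger of $2C$ and its maximum on $[1,a]$. Also $\kappa[L_j]=O(1/L_j)$.

Part (2) follows by induction on $j$ from $L_{j+1}\circ E_i=L_{j+1}\circ(L_j\circ E_i)+1$. For (3), note that $L_j\circ\exp_n=(L_j\circ E_1)\circ(L_1+n)$ is moderate, and that
\begin{equation}\label{shift}
E_i=E_{i+1}\circ(L_{i+1}+1).\qedhere
\end{equation}
\end{proof}

\subsection{A function slower than a whole tower}

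Fix a smooth nondecreasing function $\chi$, definable in $\RR_{\exp}$ without parameters and with computable derivatives, that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$.

\begin{lemma}\label{cap}
Given an infinite tower and $f:\NN\to\NN$, there are positive integers $S_1<S_2<\cdots$ and $N_1,N_2,\dots$, computable from these data, with $S_j\ge f(j)$ and the following property. The function
$$G=\sum_{j\ge1}\chi(L_j-S_j)\frac{L_j}{N_j+L_j}$$
is smooth, nondecreasing, and slow, $G(S_j)<j$ for all $j$, and $G_J:=G\circ E_J$ is slow for all $J\ge1$.
\end{lemma}

\begin{proof}
The $j$th term is understood to be $0$ where $L_j\le S_j$. It vanishes on $[1,S_j]$ and increases to $1$. So the sum is locally finite, $G$ is unbounded, and $G(S_j)<j$. By \eqref{shift} and Lemma \ref{tower estimates}(3), it suffices to make every $G_J$ tame.

Let $\phi_N(t)=t/(N+t)$, so that $|p_d[\phi_N]|\le d!$ for all $N$ and all $t>0$. Let $g_{j,J}$ be the $j$th term composed with $E_J$. For $J<j$ we have
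$$\phi_N\circ L_j\circ E_J=(\phi_N\circ L_j\circ E_{J+1})\circ(L_{J+1}+1).$$
The outer function is tame uniformly in $N$, and $\kappa[L_{J+1}+1]\to0$. By \eqref{faa} we can therefore choose $S_j$ so large that
$$\big|p_d[\phi_N\circ L_j\circ E_J]-p_d[L_{J+1}]\big|\le1\qquad\text{wherever }L_j\circ E_J\ge S_j,$$
for all $N$, all $J<j$, and all $d\le j$. Next choose $N_j$ so large that, for the same $J$ and $1\le d\le j$, we have $|g_{j,J}^{(d)}(x)|\le2^{-j}x^{-d-1}$ on the compact set where $x\ge1$ and $L_j(E_J(x))\le S_j+1$.

Now fix $J$ and $d\ge1$. The terms with $j>\max(J,d)$ satisfy
$$|g_{j,J}^{(d)}|\le Cx^{1-d}g_{j,J}'+2^{-j}x^{-d-1},$$
with $C$ and the threshold for $x$ independent of $j$. The finitely many terms with $J\le j\le\max(J,d)$ are tame.

For $j<J$ we have $g_{j,J}(x)=\phi_{N_j}(y)$, where $x=H(y)$ and $H=L_J\circ E_j$ is slow. Writing $\frac{d}{dx}=(yH'(y))^{-1}\,y\frac{d}{dy}$ and using tameness of $H$, we get $g_{j,J}^{(d)}=O\big(y^{-1}(yH'(y))^{-d}\big)$. Since $H\circ\exp$ is tame, both $x$ and $1/(yH'(y))$ are bounded by a power of $\log y$. So $g_{j,J}^{(d)}=O(x^{-d-1})$.

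Finally, all $g_{j,J}'$ are nonnegative and $g_{J,J}'=N_J/(N_J+x)^2$ for large $x$. Summing over $j$ gives $G_J^{(d)}=O(x^{1-d}G_J')$.
\end{proof}

\subsection{Iterated logarithms from derivatives}

The operator $\theta=x\frac{d}{dx}$ acts on the functions $p_d=p_d[H]$ by $\theta p_d=(d-1)p_d+p_{d+1}-p_2p_d$. Use this rule to define rational expressions in $p_2,p_3,\dots$ by
$$r_1=-1-p_2,\qquad r_{i+1}=1+\frac{\theta r_i}{r_i\cdot r_1\cdots r_i}.$$
By induction, $r_i$ is given by a polynomial over $\QQ$ in $p_2,\dots,p_{i+1}$ and $1/r_1,\dots,1/r_{i-1}$.

\begin{lemma}\label{logs}
If $H$ is slow and $i\ge1$, then $r_i(p_2[H],\dots,p_{i+1}[H])\cdot\log_ix\to1$.
\end{lemma}

\begin{proof}
Let $D=\frac1{H'}\frac{d}{dx}$, $y_0=x$, and $y_{i+1}=Dy_i/y_i$. Put $w_i=\log_ix$, $H_i=H\circ\exp_i$, and $e_i=Dw_i=1/H_i'(w_i)$. Then $e_{i+1}=e_i/w_i$. The operators $\theta_i=w_i\frac{d}{dw_i}$ satisfy $D=e_{i+1}\theta_i$ and $\theta_{i+1}=w_{i+1}\theta_i$.

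We claim that $y_i=e_i(1+\eta_i)$ for $i\ge1$, where $\theta_i^k\eta_i=O(1/w_i)$ for every $k\ge0$. We have $\eta_1=0$. By \eqref{faa},
$$\theta_i\log e_i=-p_2[H_i](w_i)=1-\frac{p_2[H_{i+1}](w_{i+1})}{w_{i+1}},$$
and hence
$$\eta_{i+1}=-\frac{p_2[H_{i+1}](w_{i+1})}{w_{i+1}}+\frac{\theta_i\eta_i}{1+\eta_i}.$$
Applying $\theta_{i+1}^k$ gives $O(1/w_{i+1})$ for the first summand, by tameness, and $O(w_{i+1}^k/w_i)$ for the second. This proves the claim, so $w_iy_{i+1}/y_i\to1$.

It remains to see that $y_{i+1}/y_i=r_i$. We have $\theta\log y_i=y_{i+1}/y_1$ and $y_1=1/(xH')$. So $y_2/y_1=-1-p_2$, and the ratios $y_{i+1}/y_i$ satisfy the recursion defining the $r_i$.
\end{proof}

\section{Independence of separated elements}

In this section we list the axioms and carry out Part (1) of the strategy. The plan is to bound from below the rank of a tuple of derivatives of our functions, and then to turn that bound into the existence of derivations.

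\subsection{The axioms}

\begin{defn}\label{generic}
A list $(j_1,a_1),\dots,(j_k,a_k)$ with $j_i\ge1$ and $a_i\in[1,\infty)$ is \emph{admissible} if $L_j(a_i)-L_j(a_{i'})\notin\ZZ$ whenever $i\ne i'$ and $j_i=j_{i'}=j$. A tower is \emph{generic} if, for every admissible list and every $N$, the tuple
$$\big(a_i,L_{j_i}(a_i),L_{j_i}'(a_i),\dots,L_{j_i}^{(N)}(a_i)\big)_{i\le k}$$
has $\dcl$-rank at least $k(N+1)$ in $\RR_{\exp}$.
\end{defn}

By discarding coordinates, we get rank at least $\sum(N_i+1)$ when the order $N_i$ depends on $i$.

Until the end of Section 5, we fix a tower and a base structure $\cB$ of one of two kinds.
\begin{enumerate}[(A)]
\item The tower is finite, each $L_j$ is analytic near $[1,\infty)$, and $\cB$ is the real field with $\exp|_{[0,1]}$ and all the restrictions $L_j|_{[1,n]}$, $n\in\NN$.
\item The tower is generic, and $\cB$ is the real field with $\exp|_{[0,1]}$.
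\end{enumerate}
If the tower is infinite, we also fix $G$ as in Lemma \ref{cap} for a computable $f$. Otherwise all mention of $G$ should be ignored. Let $\cR$ be the expansion of $(\cB,\exp)$ by the $L_j$, by $G$, and by their derivatives.

Put $T_0=\Th(\cB)$ and $T=\Th(\cB,\exp)$. As a reduct of $\RR_{\mathrm{an}}$, the structure $\cB$ is o-minimal and polynomially bounded with field of exponents $\QQ$ \cite{vdD86}. For $S\in\{T_0,T\}$, the words $S$-closed and $S$-independent refer to definable closure in $S$. We use the following facts about a model $M$ of $T$.

\begin{enumerate}[(F1)]
\item $T$ is o-minimal and is axiomatized by $T_0$ and a computable list of axioms for $\exp$. A $T_0$-closed subset of $M$ that is closed under $\exp$ and $\log$ is $T$-closed. See \cite[Theorem B and its proof]{DS}, which extends \cite{Re,DMM}.
\item Let $v$ be the valuation whose ring consists of the finite elements. If $F\subseteq F'$ are $T_0$-closed and $F'$ has finite $T_0$-rank over $F$, then this rank is at least $\dim_\QQ v(F'^\times)/v(F^\times)$ \cite[Section 5]{vdD97}.
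\item An \emph{$S$-derivation} on $M$ is a derivation obeying the chain rule for all $C^1$ functions that are $S$-definable without parameters on open sets. It can be given arbitrary values on an $S$-independent set, and these determine it on the $S$-closure of that set. Its kernel is $S$-closed, and the commutator of two $S$-derivations is an $S$-derivation \cite[Section 2]{FK}.
\end{enumerate}
For $a\in M$, let $\dd a$ be the linear form $\partial\mapsto\partial a$ on the space of $T$-derivations. By (F3), the $T$-rank of a tuple is the dimension of the span of its differentials. Also, every linear functional on the span of all the $\dd a$ is evaluation at a $T$-derivation.

Let $T^*$ consist of the following sentences, all true in $\cR$:
\begin{enumerate}
\item the theory $T$ and the scheme of definable completeness;
\item the statements that the derivative symbols denote derivatives and that the $L_j$ form a tower, the formula for $G$ on each $[1,n]$, and in case (A) the agreement of $L_j$ with its restrictions;
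\item all true sentences $\forall x\in[q_1,q_2]\ \big(q_3<L_j^{(d)}(x)<q_4\big)$ with rational $q_1,\dots,q_4$;
\item the estimates of Section 2, with integer constants and thresholds as in Remark \ref{effective}. For each slow function $H\circ\exp_n$, with $H$ one of the $L_j$ ($j\ge1$) or $G_J$, this includes the bounds on $p_d$, their consequences noted before \eqref{faa}, and Lemma \ref{logs}.
\end{enumerate}
If the tower is computable in $T$, then $T^*$ is computably enumerable in $T$.

For the rest of the section, let $M\models T^*$. Infinite elements are understood to be positive. The symbols $O(\cdot)$ and $\asymp$ refer to standard constants, and $\st$ is the standard part. By (3), $\st L_j^{(d)}(x)=L_j^{(d)}(\st x)$ for finite $x\ge1$, and $L_j$ and $G$ take infinite values at infinite points.

Definable completeness gives the intermediate value theorem and Rolle's theorem \cite{Mi01}. So the $E_j$ and $G_J$ exist in $M$, and divided differences, with repeated nodes allowed, satisfy
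\begin{equation}\label{divided}
d!\,H[x_0,\dots,x_d]=H^{(d)}(\xi)\qquad\text{for some }\xi\text{ between }\min x_i\text{ and }\max x_i.
\end{equation}

\subsection{Derivatives at infinite points}

For infinite $x,y$ and $j\ge1$, write $x\sim_jy$ if $L_{j-1}^{\circ m}(x)-L_{j-1}^{\circ n}(y)$ is finite for some $m,n\in\NN$. Since the $L_j$ have bounded derivative, this is an equivalence relation, and the Abel equation gives
\begin{equation}\label{refine}
x\sim_jy\ \Longrightarrow\ L_j(x)-L_j(y)\text{ is finite}\ \Longrightarrow\ x\sim_{j+1}y.
\end{equation}
We write $\sim$ for $\sim_1$. If $x\not\sim y$, then the values $v(\log_mx)$ and $v(\log_ny)$, for $m,n\in\NN$, all lie in different archimedean classes.

\begin{lemma}\label{jets}
Let $K\subseteq M$ be an archimedean $T$-closed subfield, and let $u_1,\dots,u_k$ be infinite and pairwise inequivalent under $\sim$. For each $i$, let $R_i\ge0$, let $H_i$ be one of the $L_j$ ($j\ge1$) or $G_J$, and let
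$$b_{i,d}=H_i^{(d)}(\xi_{i,d})\quad(1\le d\le R_i),\qquad\text{with }\xi_{i,d}-u_i\text{ finite}.$$
Then the $u_i$ and $b_{i,d}$ together are $T$-independent over $K$.
\end{lemma}

\begin{proof}
Put $w_{i,n}=\log_nu_i$, $z_{i,1}=\log b_{i,1}$, and $z_{i,d}=b_{i,d}/b_{i,1}$ for $d\ge2$. It suffices to show that the $u_i$ and $z_{i,d}$ are $T$-independent over $K$.

First fix $i$ with $R_i\ge1$ and drop it from the notation. We claim that for every $n$, the field $\QQ(w_0,\dots,w_n,z_1,\dots,z_R)$ contains elements of the same order of magnitude as $w_{n+1},\dots,w_{n+R}$. Let $\pi_1=1$ and $\pi_d=u^{d-1}z_d$ for $d\ge2$. Tameness and the mean value theorem give
$$z_1=\log H'(u)+O(1/u),\qquad \pi_d=p_d[H](u)+O(1/u).$$
Write $H^{[m]}=H\circ\exp_m$. Since $H'(u)=(H^{[n+1]})'(w_{n+1})/(w_0\cdots w_n)$ and $H^{[n+1]}$ is tame,
$$a:=-z_1-w_1-\cdots-w_n=w_{n+1}+O(w_{n+2}).$$
This is the first required element. For the others, the chain rule gives
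$$p_d[H^{[m+1]}](w_{m+1})=w_{m+1}^{d-1}\sum_{l=1}^d\genfrac\{\}{0pt}{}{d}{l}\,p_l[H^{[m]}](w_m),$$
whose coefficients are Stirling numbers of the second kind. Run this recursion for $m=0,\dots,n$, starting from the $\pi_d$ and using $a$ in place of $w_{n+1}$ at the last step. We obtain elements $\pi_d^*$ of our field with
$$\pi_d^*=p_d[H^{[n+1]}](w_{n+1})+O(w_{n+2}/w_{n+1})\qquad(2\le d\le R).$$
The error is smaller than every power of $1/w_{n+2}$. By Lemma \ref{logs}, the true values of the $r_l$ have reciprocals that are $O(w_{n+2})$. Since $r_l$ is a polynomial in the $p_d$ and the earlier reciprocals, induction on $l$ shows that the error in $r_l(\pi_2^*,\dots,\pi_{l+1}^*)$ is also smaller than every power of $1/w_{n+2}$. So $r_l(\pi_2^*,\dots,\pi_{l+1}^*)\asymp1/w_{n+1+l}$ for $1\le l<R$, which proves the claim.

Let $F_n$ be the $T_0$-closure of $K$, all $w_{i,m}$ with $m\le n$, and all $z_{i,d}$. Its value group contains the $\QQ$-independent values $v(w_{i,m})$, $m\le n+R_i$, and there are as many of these as there are generators. By (F2), the generators are $T_0$-independent over $K$ and these values span the value group. Hence every positive element of $F=\bigcup_nF_n$ is a product of rational powers of the $w_{i,m}$ and an element $\asymp1$. Since $\log$ is $T_0$-definable on each $[1/n,n]$, the field $F$ is closed under $\log$.

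Now let $g$ be one of the $u_i$ or $z_{i,d}$. Define a $T_0$-derivation $\partial$ on $F$, with values in $M$, as follows. It vanishes on $K$ and on the other $u_i$ and $z_{i,d}$, while $\partial g=1$ and $\partial w_{i,m+1}=\partial w_{i,m}/w_{i,m}$. By the factorization just noted, $\partial\log b=\partial b/b$ for all positive $b\in F$.

Suppose $c\in F$ and $e^c\notin F$. Then $v(e^c)\notin v(F^\times)$: otherwise $c-\log b$ would be finite for some positive $b\in F$, and $e^c=b\exp(c-\log b)$ would lie in $F$. By (F2), the $T_0$-closure of $F\cup\{e^c\}$ has value group $v(F^\times)\oplus\QQ v(e^c)$. So it is again closed under $\log$, and setting $\partial e^c=e^c\partial c$ preserves the rule for $\partial\log b$. Repeating this transfinitely, we extend $\partial$ to a field closed under $\exp$ and $\log$. The kernel of $\partial$ there is $T_0$-closed and closed under $\exp$ and $\log$, so it is $T$-closed by (F1). It contains $K$ and all the other $u_i$ and $z_{i,d}$, but not $g$.
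\end{proof}

\subsection{Reducing a set of calls}

A \emph{call} is a pair $(H,x)$, where $x\ge1$ lies in $M$ and $H$ is one of the $L_j$ ($j\ge1$), $G$, or $G_J$. For $H=G_J$ we require $x$ to be infinite. A call is finite or infinite according as its point $x$ is. A $T$-derivation \emph{respects} $(H,x)$ if it is annihilated by all the forms
$$\omega_{(H,x),d}=\dd H^{(d)}(x)-H^{(d+1)}(x)\,\dd x\qquad(d\in\NN).$$
A set of calls $X$ \emph{covers} a set $Y$ if every $T$-derivation respecting $X$ respects $Y$.

Different calls can impose the same conditions, as $(L_1,x)$ and $(L_1,e^x)$ do. The next definition removes this redundancy.

\begin{defn}
A finite set $X$ of calls is \emph{reduced} if it has no calls of $G$ and the following hold.
\begin{enumerate}
\item If $(H,x),(\tilde H,y)\in X$ are infinite and $x\sim y$, then $H=\tilde H$ and $x-y$ is finite.
\item In case (A), $X$ has no finite calls. In case (B), if $(L_j,x),(L_j,y)\in X$ are finite and $L_j(\st x)-L_j(\st y)\in\ZZ$, then $\st x=\st y$.
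\end{enumerate}
\end{defn}

\begin{lemma}\label{reduce}
Every finite set of calls of the $L_j$ and $G$ is covered by a reduced set.
\end{lemma}

\begin{proof}
We use the chain rule throughout, and we omit calls of $\log$, since every $T$-derivation obeys the chain rule for $\log$.

We begin with the finite calls. In case (A) they are respected automatically. In case (B), a finite call of $G$ is covered by finite calls of the $L_j$. A finite call $(L_j,x)$ is covered by $(L_j,x')$ and $(L_{j-1},x')$, where $x'=E_{j-1}(x)$. Repeating this replacement for the largest $j$ achieves (2) for that $j$, and we continue downward.

Next we claim that a finite set $X$ of infinite calls of $L_1,\dots,L_j$ is covered by a reduced set of such calls, each of whose points is $\sim_j$-equivalent to a point of $X$. We use induction on $j$. The call $(L_j,x)$ is covered by $(L_j,L_{j-1}(x))$ and $(L_{j-1},x)$. Fix a $\sim_j$-class that contains calls of $L_j$. By repeating this replacement, we move all of these calls to within finite distance of one point $u$. If we move them far enough, then $u\le L_{j-1}(y)+O(1)$ for the point $y$ of every call of a lower function in this class, whether old or new. For $j\ge2$ this implies $u\not\sim_{j-1}y$, since otherwise \eqref{refine} would give $L_{j-1}(u)\ge u-O(1)$. Do this in each $\sim_j$-class, and then apply the induction hypothesis to the calls of the lower functions. Their points stay in their $\sim_{j-1}$-classes, so they avoid the $\sim$-classes of the points $u$. This proves the claim.

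Finally, suppose there are infinite calls of $G$. Choose $J\ge1$ at least as large as every index that occurs, and so large that $\sim_J$ and $\sim_{J+1}$ agree on the finite set $P$ of infinite points that occur. Replace each $(G,x)$ by $(G_J,L_J(x))$ and $(L_J,x)$, and note that $L_J(x)\sim_{J+1}x$. If $L_J(x)\sim_JL_J(x')$ with $x,x'\in P$, then $x\sim_Jx'$, so $L_J(x)-L_J(x')$ is finite. If $L_J(x)\sim_Jy$ with $y\in P$, then $y\sim_Jx$. In that case $L_J(L_J(x))-L_J(x)$ would be finite, which is false. So applying the claim with $j=J$ to the infinite calls of $L_1,\dots,L_J$ completes the reduction.
\end{proof}

\subsection{Separated tuples}

A \emph{word} is a finite composition of the functions $L_j$ ($j\ge0$) and $G$, each extended to be constant on $(-\infty,1]$. Words are continuous, nondecreasing, and unbounded. Enumerate them as $W_1=\mathrm{id},W_2,\dots$, and for $n\ge1$ put
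$$U_n^s=\{\lambda\in\RR^s:\lambda_1>n\text{ and }\lambda_i<W_k(\lambda_{i+1})\text{ for all }i<s,\ k\le n\}.$$
These sets are open and connected. If $\lambda\in U_n^s$, then $(\lambda,\mu)\in U_n^{s+1}$ for all large $\mu$. A tuple $\lambda\in M^s$ is \emph{separated} if it satisfies the formula defining $U_n^s$ for every $n$. We allow $s=0$.

\begin{lemma}\label{rank}
If $X$ is reduced, $\lambda\in M^s$ is separated, and $N\in\NN$, then the tuple consisting of $\lambda$ and all $x,H(x),\dots,H^{(N)}(x)$ for $(H,x)\in X$ has $T$-rank at least $(N+1)|X|+s$.
\end{lemma}

\begin{proof}
Group the finite calls by function and standard part, and group the infinite calls by $\sim$-class. For a group of $m$ calls of $H$, list each of its points $N+1$ times and form the divided differences of $H$ of orders $0,\dots,m(N+1)-1$. These are rational functions of the given tuple.

For a finite group with standard part $a$, \eqref{divided} shows that the divided difference of order $d$ has standard part $H^{(d)}(a)/d!$. Take all of these divided differences together with one point from each finite group. By genericity, we can select a tuple $b$ from among them whose length is $N+1$ times the number of finite calls and whose standard part is $T$-independent. Every $T$-definable set without parameters that contains $\st b$ contains a rational box around it. So $b$ and $\st b$ have the same $T$-type, and the $T$-closure $K$ of $b$ is archimedean of rank equal to the length of $b$. If there are no finite calls, $b$ is empty.

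An infinite group of $m$ calls supplies one of its points and its divided differences of positive order. These are $m(N+1)$ elements, and by \eqref{divided} they are, up to rational factors, of the kind treated in Lemma \ref{jets}.

We need $s$ more elements. Start from $z=\lambda_i$. As long as $z\sim x$ for some infinite $(H,x)\in X$, replace $z$ by $H(x)$. Since $H$ is slow, this moves $z$ to a strictly lower $\sim$-class. So the process ends at an element $z_i$ of the given tuple that is not equivalent to any point of $X$. At each step $x\ge\log_nz$ for some $n$, and $G_J\ge G$. Hence $W(\lambda_i)\le z_i\le\lambda_i$ for some word $W$. Separation now gives $z_i<\log_nz_{i'}$ for all $i<i'$ and all $n$, so the $z_i$ are pairwise inequivalent.

Apply Lemma \ref{jets} over $K$ to the infinite groups and the $z_i$, taking $R=0$ for the latter.
\end{proof}

\begin{theorem}\label{independence}
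If $X$ is reduced and $\lambda\in M^s$ is separated, then the forms $\omega_{c,d}$ ($c\in X$, $d\in\NN$) and $\dd\lambda_1,\dots,\dd\lambda_s$ are linearly independent over $M$.
\end{theorem}

\begin{proof}
Suppose there is a nontrivial relation
\begin{equation}\label{relation}
\sum a_{c,d}\,\omega_{c,d}+\sum b_i\,\dd\lambda_i=0.
\end{equation}
Subsets of reduced sets are reduced, so we may assume that every $c\in X$ occurs with a nonzero coefficient. Write $x_c$ for the point of $c$. Let $\Omega_N$ be the span of the $(N+1)|X|+s$ forms $\dd\lambda_i$ and $\omega_{c,d}$ with $d\le N$. By Lemma \ref{rank},
\begin{equation}\label{dimension}
\dim\Big(\Omega_N+\sum_cM\,\dd x_c\Big)\ge(N+1)|X|+s.
\end{equation}
If every $\dd x_c$ lies in $\bigcup_N\Omega_N$, this contradicts \eqref{relation} for large $N$.

Otherwise there are a call $c_0$ and a $T$-derivation $\partial$ that is annihilated by every $\Omega_N$ and has $\partial x_{c_0}\ne0$. For any $T$-derivation $\delta$, direct computation gives
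$$\partial\big(\omega_{c,d}(\delta)\big)-\omega_{c,d}([\partial,\delta])=(\partial x_c)\,\omega_{c,d+1}(\delta),\qquad \partial(\delta\lambda_i)-[\partial,\delta]\lambda_i=0.$$
Evaluate \eqref{relation} at $\delta$, apply $\partial$, and subtract \eqref{relation} evaluated at $[\partial,\delta]$. This yields the new relation
$$\sum\big((\partial a_{c,d})\,\omega_{c,d}+a_{c,d}(\partial x_c)\,\omega_{c,d+1}\big)+\sum(\partial b_i)\,\dd\lambda_i=0,$$
in which the highest order occurring for $c_0$ has increased by one. Iterating, we get $|X|+1$ linearly independent relations among the forms spanning $\Omega_N$, for large $N$. This contradicts \eqref{dimension}.
\end{proof}

A \emph{smooth term} is a function built from variables and rational constants by addition, multiplication, and the functions $e^t$, $1/(1+t^2)$, $L_j^{(d)}(1+t^2)$, and $G^{(d)}(1+t^2)$. Smooth terms are total and closed under partial differentiation. The ordered field with all smooth terms is effectively interdefinable with $\cR$. Lemma \ref{reduce} and Theorem \ref{independence} give the following.

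\begin{cor}\label{derivation}
Let $\lambda\in M^s$ be separated and let $i\le s$. Given finitely many smooth terms $t$ and points $a$ in $M$, there is a derivation $\partial$ of $M$ such that $\partial\lambda_i=1$, $\partial\lambda_k=0$ for $k\ne i$, and $\partial t(a)=\nabla t(a)\cdot\partial a$ for each of the given $t$ and $a$.
\end{cor}

\begin{rmk}\label{compactness}
Suppose that no separated $s$-tuple in any model of $T^*$ satisfies a given formula. By compactness, there is $n$ such that $T^*$ proves that no point of $U_n^s$ satisfies it. In particular, no real point of $U_n^s$ does.
\end{rmk}

\section{O-minimality}

A solution of a square system is \emph{regular} if the Jacobian determinant does not vanish there. We bound the number of regular solutions by trading free parameters for separated ones.

\begin{lemma}\label{regular}
Let $\Phi:\RR^m\to\RR^m$ be given by smooth terms and let $0\le k\le m$. There are $n$ and $N$ such that
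$$\Phi(x)=(1/\lambda_1,\dots,1/\lambda_k,c)$$
has at most $N$ regular solutions whenever $\lambda\in U_n^k$ and $c\in\RR^{m-k}$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the Jacobian determinant of $\Phi$ and let $\rho(x)=e^{-|x|^2}$. We use downward induction on $k$, for all $\Phi$ at once.

Suppose $k=m$. In a model of $T^*$, let $(\lambda,\mu)$ be separated and let $\Phi_i(x)=1/\lambda_i$ for all $i$. By Corollary \ref{derivation}, the image of the Jacobian matrix at $x$ contains every coordinate vector, so $\Delta(x)\ne0$. A derivation as in that corollary with $\partial\lambda=0$ and $\partial\mu=1$ therefore kills $x$, so $\rho(x)\ne1/\mu$. By Remark \ref{compactness}, both conclusions hold for all real $(\lambda,\mu)$ in some $U_n^{m+1}$. So the number of solutions in the compact ball $\{\rho\ge1/\mu\}$ is finite and locally constant on the connected set $U_n^{m+1}$. Letting $\mu\to\infty$ settles this case.

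Suppose $k<m$. Let $n$ and $N$ work at $k+1$ for both maps obtained from $\Phi$ by replacing $\Phi_{k+1}$ with $\rho$ or with $\Delta^2$. Let $S$ be a finite set of regular solutions for some $\lambda\in U_n^k$ and $c$. Regular solutions persist under small changes of $(\lambda,c)$. So by Sard's theorem we may assume that the equations other than the $(k+1)$st have independent gradients along their solution set, a smooth curve $C$.

Choose $\mu$ so that $(\lambda,\mu)\in U_n^{k+1}$, both $\rho$ and $\Delta^2$ exceed $1/\mu$ on $S$, and $1/\mu$ is a regular value of both functions on $C$. Each of them then takes the value $1/\mu$ at most $N$ times on $C$. So $C\cap\{\rho\ge1/\mu\}$ consists of circles and at most $N$ arcs.

Orient these components. Every point of $S$, except the last on each arc, has a next point of $S$ on its component, which on a circle may be the point itself. By Rolle's theorem for $\Phi_{k+1}$, the function $\Delta$ vanishes between the two, so $\Delta^2$ takes the value $1/\mu$ between them. Hence $|S|\le2N$.
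\end{proof}

\begin{theorem}\label{ominimal}
$\cR$ is o-minimal.
\end{theorem}

\begin{proof}
By Wilkie's theorem of the complement \cite[Theorem 1.9]{Wi99}, an expansion of the real ordered field by total smooth functions is o-minimal if the number of connected components is bounded in every quantifier-free definable family. Such a family is a projection of a family of zero sets of one term. So let $t(y,x)$ be a smooth term, and suppose $Z=\{x:t(y,x)=0\}$ has at least $k$ components.

Choose an open ball $B$ about $0$ that contains points $z_1,\dots,z_k$ of distinct components. Cover $Z\cap\overline B$ by disjoint open sets $O_i\ni z_i$. For small $\eta>0$, the function $t^2+\eta|x|^2$ is smaller at $z_i$ than anywhere on the boundary of $O_i\cap B$. After subtracting a small generic linear form, it therefore has a nondegenerate local minimum in each $O_i\cap B$. So the map
$$(y,\eta,x)\mapsto\big(y,\eta,\nabla_x(t^2+\eta|x|^2)\big)$$
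has a fiber with $k$ regular points. The case of Lemma \ref{regular} with no separated parameters bounds $k$ independently of $y$.
\end{proof}

\section{Deciding sentences}

We now carry out Part (2) of the strategy. In this section, $\dcl$ and $K\langle\,\cdot\,\rangle$ denote definable closure for the o-minimal theory $\Th(\cR)$.

\subsection{From formulas to minimax values}

Let $\beta(t)=2t/(1+t^2)$. A \emph{minimax function} has the form
$$V(y)=Q_1x_1\cdots Q_qx_q\ g(y,x),\qquad g(y,x)=h(y,\beta(x_1),\dots,\beta(x_q)),$$
where $h$ is a smooth term and each $Q_j$ is $\max$ or $\min$ over $\RR$. Each extremum is attained in $[-1,1]$, so $V$ is locally Lipschitz. Minimax functions are closed under rational multiples, substitution of smooth terms, and taking extrema over a variable in $[-1,1]$. They are also closed under pointwise $\max$ and $\min$, because
$$\max(V_1,V_2)=\max_{|t|\le1}\Big(\frac{1+t}2V_1+\frac{1-t}2V_2\Big)$$
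and extrema can be moved past nonnegative coefficients. Hence they are closed under the median $\med$ of three functions.

Let $K\preceq M\models\Th(\cR)$. A tuple $\lambda$ in $M$ is \emph{steep over $K$} if $\lambda_1>K$ and $\lambda_{i+1}>\dcl(\lambda_i)$ for all $i$. Steep tuples are separated. We use the following standard fact:
\begin{equation}\label{cofinal}
\text{if }\mu>K,\text{ then }\dcl(\mu)\text{ is cofinal in }K\langle\mu\rangle.
\end{equation}
To see this, write an element of $K\langle\mu\rangle$ as $h(a,\mu)$, with $h$ definable without parameters and $a$ an independent tuple in $K$. By cell decomposition, $h$ is continuous on an open cell $\{(x,t):x\in C,\ t>\tau(x)\}$ containing $(a,\mu)$. Then $h(a,\mu)$ is at most the maximum of $h(x,\mu)$ over those $x\in C$ with $|x|\le\mu$, $\tau(x)+1\le\mu$, and distance at least $1/\mu$ from the boundary of $C$. This maximum lies in $\dcl(\mu)$.

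\begin{lemma}\label{minimax}
From a formula $\varphi(y)$ one can compute a minimax function $V_\varphi(y,\lambda)$ with the following property. Whenever $K\preceq M\models\Th(\cR)$, $y$ lies in $K$, and $\lambda$ is steep over $K$, we have $V_\varphi(y,\lambda)\ge1$ if $\varphi(y)$ holds and $V_\varphi(y,\lambda)\le-1$ if it fails.
\end{lemma}

\begin{proof}
We may assume that the atomic formulas are $t(y)>0$ with $t$ a smooth term. For these we take $\lambda_1t(y)-1$. For negation we change the sign, and for conjunction we take the minimum.

The difficulty with a quantifier is that the quantified variable may be entangled with $\lambda$. We get around this by a majority vote. For $\psi(y)=\exists x\,\varphi(y,x)$, let $\lambda=(\mu,\lambda^1,\lambda^2,\lambda^3)$, where each block $\lambda^i$ has the length required by $V_\varphi$, and put
$$V_\psi(y,\lambda)=2\max_{|x|\le\mu}\med\big(V_\varphi(y,x,\lambda^1),V_\varphi(y,x,\lambda^2),V_\varphi(y,x,\lambda^3)\big).$$
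If $\psi(y)$ holds, then it has a witness $x\in K$. Each block is steep over $K$, so $V_\psi\ge2$.

Suppose $\psi(y)$ fails, and let $x\in M$ with $|x|\le\mu$. We must show that $V_\varphi(y,x,\lambda^i)\le-1/2$ for at least two values of $i$. By \eqref{cofinal}, each block is steep over $K_0=K\langle\mu\rangle$. If $K_0$ is cofinal in $K_0\langle x\rangle$, then each block is steep over $K_0\langle x\rangle$, and all three values are at most $-1$.

Otherwise, some $K_0$-definable function has a value above $K_0$ at $x$. It is then not continuous on any closed interval of $K_0$ around $x$. By the monotonicity theorem, $x=a\pm1/\nu$ with $a\in K_0$ and $\nu>K_0$. There are two ways in which a block $\lambda^i$ gives the required bound.
\begin{enumerate}
\item Its first entry exceeds $\dcl(\nu)$. By \eqref{cofinal}, it is then steep over $K_0\langle\nu\rangle=K_0\langle x\rangle$, so $V_\varphi(y,x,\lambda^i)\le-1$.
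\item The definable closure of its last entry lies below $\nu$. By \eqref{cofinal}, $x-a$ is then smaller in absolute value than every positive element of $K_0\langle\lambda^i\rangle$. Since $V_\varphi(y,a,\lambda^i)\le-1$ and $V_\varphi$ is continuous, $V_\varphi(y,x,\lambda^i)\le-1/2$.
\end{enumerate}
Suppose two blocks $i<i'$ satisfied neither condition. Then $\nu$ would be bounded by a definable function of the last entry of $\lambda^i$, and the first entry of $\lambda^{i'}$ would be bounded by a definable function of $\nu$. This contradicts steepness.
\end{proof}

\subsection{Stationary configurations}

To apply Corollary \ref{derivation} to a minimax value, we describe that value by finitely many smooth conditions.

\begin{lemma}\label{stationary}
Let $V(\lambda)=Q_1x_1\cdots Q_qx_q\,g(\lambda,x)$ be a minimax function on $\RR^s$, and put $k=(s+q+1)^q$. For every $\lambda\in\RR^s$ there are $x^1,\dots,x^k\in\RR^q$ and weights $\alpha_1,\dots,\alpha_k\ge0$ with sum $1$ such that $g(\lambda,x^a)=V(\lambda)$ for all $a$, and
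\begin{equation}\label{balance}
\sum_{a\,:\,x_j^a=t}\alpha_a\frac{\partial g}{\partial x_j}(\lambda,x^a)=0\qquad\text{for all }j\le q\text{ and all }t.
\end{equation}
\end{lemma}

\begin{proof}
For a locally Lipschitz function $f$, let $\mathcal Df(z)$ be Clarke's generalized gradient \cite[Chapter 2]{Cl}. It is the nonempty convex hull of the limits of gradients at points of differentiability tending to $z$, and its graph is closed. If $f-h$ has an extremum at $z$ and $h$ is differentiable at $z$, then $\nabla h(z)\in\mathcal Df(z)$.

Let $V_j(z)$, for $z=(\lambda,x_1,\dots,x_j)$, be the result of taking the last $q-j$ extrema. We show by downward induction that every $\xi\in\mathcal DV_j(z)$ has the form $\sum\alpha_a\nabla_zg(z,x^a)$. Here there are $(s+q+1)^{q-j}$ points $x^a$ in the remaining variables, $g(z,x^a)=V_j(z)$ for all $a$, and the weights satisfy \eqref{balance} for the remaining variables. This is trivial for $j=q$, and the case $j=0$ proves the lemma.

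Suppose $V_{j-1}$ is differentiable at $z'$, and let $t'\in[-1,1]$ attain the extremum defining $V_{j-1}(z')$. Then $V_j(z,t)-V_{j-1}(z)$ has an extremum at $(z',t')$, so $(\nabla V_{j-1}(z'),0)\in\mathcal DV_j(z',t')$. Pass to limits and apply Carath\'eodory's theorem. Every element of $\mathcal DV_{j-1}(z)$ is then a convex combination of $s+q+1$ vectors $\xi$, each with $(\xi,0)\in\mathcal DV_j(z,t)$ for some $t$ such that $V_j(z,t)=V_{j-1}(z)$. Apply the induction hypothesis to each $(\xi,0)$. Its vanishing last coordinate gives \eqref{balance} for $x_j$, and \eqref{balance} is preserved under convex combinations.
\end{proof}

\subsection{The algorithm}

\begin{theorem}\label{decide}
If the tower is computable in $T$, then $\Th(\cR)$ is computable in $T$.
\end{theorem}

\begin{proof}
Given a sentence $\sigma$, compute $V=V_\sigma(\lambda)$ from Lemma \ref{minimax}, with $\lambda$ of length $s$ and with $g$ and $k$ as in Lemma \ref{stationary}. Let $\Psi(\lambda,\mu)$ be the first-order formula saying that there are points $x^1,\dots,x^k$ and nonnegative weights $\alpha_a$ with sum $1$ that satisfy \eqref{balance} and $g(\lambda,x^a)=1/\mu$ for all $a$.

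No separated tuple $(\lambda,\mu)$ in a model of $T^*$ satisfies $\Psi$. Indeed, if one did, Corollary \ref{derivation} would provide a derivation $\partial$ with $\partial\lambda=0$ and $\partial\mu=1$ that obeys the chain rule for $g$ at each $(\lambda,x^a)$. Then
$$-\frac1{\mu^2}=\sum_a\alpha_a\,\partial g(\lambda,x^a)=\sum_j\sum_a\alpha_a\frac{\partial g}{\partial x_j}(\lambda,x^a)\,\partial x_j^a.$$
Grouping each inner sum by the value of $x_j^a$, we see from \eqref{balance} that the right side is $0$, a contradiction.

By Remark \ref{compactness}, there is $n$ such that $T^*$ proves that $\Psi$ fails throughout $U_n^{s+1}$. Since $T^*$ is computably enumerable in $T$, we can find such an $n$ by searching through proofs. As $T^*$ is true in $\cR$, Lemma \ref{stationary} shows that the continuous function $V(\lambda)-1/\mu$ has no zero on the connected set $U_n^{s+1}$. So it has constant sign there.

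In an elementary extension of $\cR$, take $(\lambda,\mu)$ steep over $\RR$. It lies in $U_n^{s+1}$, and by Lemma \ref{minimax} we have $V(\lambda)-1/\mu>0$ exactly when $\sigma$ is true. By elementarity, the constant sign is positive exactly when $\sigma$ is true.

It remains to find a rational point of $U_n^{s+1}$ and approximate $V(\lambda)-1/\mu$ there until its sign is apparent. Both steps are computable in $T$, because words and smooth terms are computable in $T$ and all extrema can be taken over $[-1,1]$. The approximation terminates because the value is nonzero.
\end{proof}

\section{Building a generic tower}

In this section $T=\Th(\RR_{\exp})$, which is the theory $T$ of case (B) up to definitions.

\begin{lemma}\label{exists}
There is an infinite generic tower that is computable in $T$.
\end{lemma}

\begin{proof}
Suppose that the generic tower $L_0,\dots,L_{j-1}$ has been built. We construct $L_j$ uniformly from it.

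We first need some Abel function for $\ell=L_{j-1}$. Find an integer $b$ with $\ell(b)>1$. Let $\zeta$ be a smooth function with computable derivatives that equals $0$ on $(-\infty,1]$ and $1$ on $[b,\infty)$ and has $\zeta'>0$ on $(1,b)$. For $x\ge1$ put
$$A(x)=\sum_{n\ge0}\zeta\big(\ell^{\circ n}(x)\big)+\sum_{n\ge1}\Big(\zeta\big(E_{j-1}^{\circ n}(x)\big)-1\Big),$$
where the first sum stops once an iterate falls below $1$. Both sums are locally finite, and $A(x)=A(\ell(x))+1$ whenever $\ell(x)\ge1$. Every orbit of $\ell$ meets $(1,b)$, so $A'>0$. As in Lemma \ref{tower estimates}(1), $xA'(x)$ has a computable bound. After subtracting a computable integer, we may therefore assume $A(x)<x-1$.

Let $\mathcal P$ be the space of smooth $1$-periodic functions $\phi$ with $|\phi|<1$ and $|\phi'|<1$, in the $C^\infty$ topology. For each $\phi\in\mathcal P$, the function $L_j=A+\phi\circ A$ extends the tower. Admissibility of a list does not depend on $\phi$.

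The extended tower is generic if it meets all requirements of the following form. We are given indices $j_1,\dots,j_k\le j$, an order $N$, a compact rational box of admissible points, and a closed set $Z$ of dimension less than $k(N+1)$ that is definable in $\RR_{\exp}$ without parameters. We require that the tuple in Definition \ref{generic} avoid $Z$ throughout the box.

The requirements can be enumerated in $T$. Each defines an open subset of $\mathcal P$, and these subsets are uniformly effectively open in $T$. Indeed, one covers the image of the box by small rational boxes and asks $T$ whether they miss $Z$. Suppose that each of these subsets is dense. Then the usual proof of the Baire category theorem, with neighborhoods centered at rational trigonometric polynomials, computes from $T$ a function $\phi$ meeting all requirements.

To prove density, fix a requirement. Write its points as $(a',a'')$, where $a'$ consists of the $k'$ points with index less than $j$ and $a''$ consists of the $k''$ points with index $j$. Let $\mathbf j(a')$ be the part of the tuple belonging to $a'$, and let $y$ be a variable for the remaining coordinates. Consider the set
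$$B=\{(a',y):a'\text{ is admissible and }(\mathbf j(a'),y)\in Z\}.$$

Let $(a',y)\in B$. Choose a $C^1$ cell $Y$, definable without parameters, that contains $(\mathbf j(a'),y)$ and whose dimension is the rank of this point. Then $\dim Y\le\dim Z$. The tangent vectors to $Y$ at this point are its images under $T$-derivations of $\RR$. The manifold parametrized by $(a',y)\mapsto(\mathbf j(a'),y)$ has conormal space spanned by the $k'(N+1)$ forms $\omega_{c,d}$ with $d\le N$ belonging to $a'$. (At the endpoint $1$, extend the functions smoothly.) Apply Theorem \ref{independence} to the tower $L_0,\dots,L_{j-1}$, with $M$ the real structure and $s=0$. It shows that these forms are independent on the tangent space of $Y$, so the two manifolds are transversal at our point. There are only countably many cells $Y$. Hence $B$ is covered by countably many $C^1$ manifolds of dimension at most
$$\dim Z-k'(N+1)<k''(N+1).$$

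Now perturb a given $\phi\in\mathcal P$ by a trigonometric polynomial of degree at most $k''(N+1)$, with coefficient vector $\tau\in\RR^e$. For admissible $a''$, the values of $A$ at its entries are distinct modulo $\ZZ$. By Hermite interpolation, the affine map sending $\tau$ to the $k''(N+1)$ derivatives of $L_j$ at $a''$ is therefore surjective. So each point of $B$ with $a''$ admissible is realized by an affine space of vectors $\tau$ of codimension $k''(N+1)$, which depends smoothly on that point. It follows that the vectors $\tau$ violating the requirement lie in countably many $C^1$ images of manifolds of dimension less than $e$. They form a null set, so arbitrarily small $\tau$ meet the requirement.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{hierarchy}]
Take the tower from Lemma \ref{exists}, and take $G$ from Lemma \ref{cap} for the given $f$. By Theorems \ref{ominimal} and \ref{decide}, $\cR$ is o-minimal and its theory is computable in $\Th(\RR_{\exp})$. Let $F$ be the inverse of $G$ on $[a,\infty)$, for a large integer $a$. It is smooth, and it is transexponential because $G$ is slow. For large $j$, the inequality $G(S_j)<j$ gives $F(j)>S_j\ge f(j)$. The inverses $E_j$ of the $L_j$ satisfy the equations in Theorem \ref{hierarchy}.

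Each structure in the two theorems is effectively definable in $\cR$ without parameters. So it is o-minimal, and its theory is computable in $\Th(\RR_{\exp})$. None of them is polynomially bounded, so each defines $\exp$ without parameters \cite{Mi94}, which gives the reverse reduction. Decidability under Schanuel's conjecture now follows from \cite{MW}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kneser}]
Let $L_1$ be the inverse of $E|_{[0,\infty)}$. On $[\exp_n(1),\exp_{n+1}(1))$ we have $L_1(x)<n+1\le x$, so $(L_0,L_1)$ is a tower of type (A). By the Abel equation, $\cB$ is effectively interdefinable with $(\RR,+,\cdot,\exp|_{[0,1]},E|_{[0,1]})$. The derivatives of $L_1$ on each $[1,n]$ are uniformly definable in $\cB$ without parameters, so the tower is computable in $T_0$.

By (F1), $T$ is computable in $T_0$, and by Theorem \ref{decide}, so is $\Th(\cR)$. This gives one reduction. For the other, the identity $\exp x=E(L_1(x)+1)$ for $x\ge1$ shows that $E|_{[0,\infty)}$ defines $\exp$ without parameters.
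\end{proof}

\end{document}
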